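\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\runin}[1]{\medskip\noindent{\bf #1\ \ }}

\title{Distributed Norm Estimation of Matrix Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem in which Alice has an $n\times n$ integer matrix $A$, Bob has an $n\times n$ integer matrix $B$, and they must estimate the entrywise $\ell_p$-norm of $AB$. The main theorem of Woodruff and Zhang (PODS 2018) states that for $p\in[0,2]$, two rounds and $\tilde O(n/\eps)$ bits suffice for a $(1+\eps)$-approximation. We prove it by applying Hoeffding's inequality twice. The only other outside fact used is the existence of stable distributions. One argument covers all $p\in[0,2]$, and it needs no sketching theorem, grouping of rows, variance calculation or probability amplification.
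\end{abstract}

\section{Introduction}

We consider a matrix product $C=AB$ whose two factors are held by different parties. Alice knows $A\in\mathbb Z^{n\times n}$, Bob knows $B\in\mathbb Z^{n\times n}$, and the entries are polynomially bounded. Using few bits and few rounds, they wish to estimate
\[
\norm{C}_p^p=\sum_{i,j\in[n]}\abs{C_{i,j}}^p .
\]
We use the convention $0^0=0$, so that $\norm{C}_0^0=\norm{C}_0$ counts the non-zero entries.

Sketching each row of $C$ to accuracy $\eps$ costs $\tilde O(n/\eps^2)$ bits. Woodruff and Zhang~\cite{WZ18} showed that a second round reduces this to $\tilde O(n/\eps)$. Our aim is a short proof of their theorem from first principles.

\subsection{Motivation and Applications}

When $A$ and $B$ are binary, $C_{i,j}$ is the size of the intersection of Alice's $i$-th set (a row of $A$) with Bob's $j$-th set (a column of $B$). Thus $\norm{C}_0$ is the size of the set-intersection join, $\norm{C}_1$ is the size of the natural join, and the largest entry $\norm{C}_\infty$ is the largest overlap. Estimates of this kind let a distributed database choose a query plan before it pays for the join.

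\subsection{Our Results}

The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n/\eps$. Following~\cite{WZ18}, $p$ is a constant, and an $\alpha$-approximation of $F$ is a number in $[F/a,\,bF]$, where $a,b\ge1$ are fixed and $ab\le\alpha$.

\runin{Norms with $p\in[0,2]$.}
We prove \cite[Theorem 3.1]{WZ18} in full, as Theorem~\ref{thm:main} below. The original proof imports sketches for $\ell_0$ and $\ell_p$, divides the rows into $O(\log n/\sqrt\eps)$ groups, and gives each group its own sampling rate. It then bounds a variance group by group and takes a median of repeated runs.

We replace these steps by two empirical averages. The first is an average of cosines, and the second is an average of ratios that are all close to one another. Both have bounded terms, so Hoeffding's inequality gives high probability at once. Because the first average is periodic, bit precision also takes just one line. Our proof avoids a gap in the original variance calculation as well (Remark~\ref{rem:gap}).

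\runin{The Largest Entry.}
Independently of the main proof, Section~\ref{sec:infty} shortens the $(2+\eps)$-approximation of $\norm{C}_\infty$ for binary matrices \cite[Theorem 4.1]{WZ18}. One sampling rate replaces the original $O(\log n/\eps)$ rates.

\subsection{Related Work}

In~\cite{GWWZ15}, Van Gucht, Williams, Woodruff and Zhang showed that estimating $\norm{C}_0$ in one round takes $\tilde\Theta(n/\eps^2)$ bits. The plan for doing better in two rounds is due to~\cite{WZ18}: estimate every row to accuracy $\sqrt\eps$, then sample rows using these estimates. We keep this plan. We know of no other proof of their theorem.

The ingredients with which we carry out the plan also have earlier sources. Indyk~\cite{Indyk06} introduced sketching by stable random projections. Kane, Nelson and Woodruff~\cite{KNW10} recovered the norm from an average of cosines of such projections. Pettie and Wang~\cite{PW25} extended this to general L\'evy processes observed at geometrically spaced times, which covers $p=0$. Our first message is a rounded form of their sketch, and we prove everything we need about it. Our second message uses the classical estimator of Hansen and Hurwitz~\cite{HH43}.

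In~\cite{GMRSW25}, Gopalan, Meka, Raghavendra, Singhal and Wigderson give a debiasing protocol that estimates $\E f(x,y)$, for bounded $f$ and independent $x,y$, with cost linear in $1/\eps$. Its error is additive. Applied directly to $\norm{C}_0$ it gives error $\eps n^2$, whereas we need error $\eps\norm{C}_0$.

\section{Preliminaries}

\noindent{\bf The Model.\ \ }
A round is a single message. The parties use private randomness, and local computation and sampling are free. Our communication bounds hold in the worst case. We assume $n\ge2$ and $\eps\in(0,1]$, and let the integer $M=n^{O(1)}$ bound the absolute values of the input entries.

\runin{Tools and Previous Results.}
The main proof relies on two textbook facts.

\begin{lemma}[Hoeffding~\cite{Hoeffding63}]\label{lem:hoeffding}
Let $\bar Y$ be the average of $k$ independent copies of a random variable $Y$ that lies in an interval of length $r$. For every $\gamma>0$ we have $\Pr[\abs{\bar Y-\E Y}>\gamma r]\le 2e^{-2k\gamma^2}$.
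\end{lemma}

\begin{lemma}[L\'evy; see {\cite[Chapter XVII]{Feller71}}]\label{lem:stable}
For each $p\in(0,2]$ there is a real random variable $S_p$ such that $\E e^{\mathrm{i}sS_p}=e^{-\abs{s}^p}$ for all real $s$.
\end{lemma}

The next bound, a consequence of Bernstein's inequality, is needed only in Section~\ref{sec:infty}.

\begin{lemma}[See {\cite[Chapter 2]{BLM13}}]\label{lem:chernoff}
If $Y$ is binomial, $\E Y\le\mu$ and $0<\alpha\le1$, then $\Pr[\abs{Y-\E Y}>\alpha\mu]\le2e^{-\alpha^2\mu/3}$.
\end{lemma}

\section{$(1+\eps)$-Approximation of $\ell_p$ $(p\in[0,2])$}

Let $c_i=\norm{A_{i,*}B}_p^p$ and $F=\sum_i c_i=\norm{C}_p^p$. Since the entries of $C$ are integers of magnitude at most $nM^2$, each $c_i$ is either $0$ or lies in $[1,U]$, where $U=n^3M^4$.

\runin{The Idea.}
An average of about $1/\gamma^2$ terms is accurate to a $\gamma$ fraction of the range of the terms. Alice uses one such average to find weights $w_i=(1\pm O(\gamma))c_i$. She then samples rows in proportion to these weights, and Bob averages the ratios $c_i/w_i$, which he can compute exactly. The ratios have range only $O(\gamma)$, so the second average has error $O(\gamma^2)$. Hence $\gamma\approx\sqrt\eps$ is enough, and each party sends about $1/\eps$ vectors.

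\runin{Algorithm.}
For $\lambda>0$ we define a distribution $\mathcal D_\lambda$ on the reals. If $p>0$, it is the law of $\lambda^{1/p}S_p$. If $p=0$, a draw is $0$ with probability $e^{-\lambda}$, and is uniform on $[0,2\pi)$ otherwise. In both cases $\theta\sim\mathcal D_\lambda$ satisfies $\E e^{\mathrm{i}s\theta}=e^{-\lambda\abs{s}^p}$ for every integer $s$. Multiplying over coordinates and taking real parts, a vector $z\sim\mathcal D_\lambda^n$ with independent coordinates satisfies
\begin{equation}\label{eq:cos}
\E\cos\langle x,z\rangle=e^{-\lambda\norm{x}_p^p}\qquad\text{for all }x\in\mathbb Z^n.
\end{equation}

Given a failure probability $\delta\in(0,1)$, set
\begin{gather*}
\gamma=1/\lceil100/\sqrt\eps\,\rceil,\qquad
\Lambda=\{2^{-j}: j=0,1,\ldots,\lceil\log_2U\rceil\},\qquad Q=4nM/\gamma,\\
N=n\abs{\Lambda}+1,\qquad k=\lceil\gamma^{-2}\ln(2N/\delta)\rceil .
\end{gather*}
With these values, each use of Lemma~\ref{lem:hoeffding} fails with probability at most $\delta/N$. The protocol is Algorithm~\ref{alg:main}.

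\begin{algorithm}[ht]
\caption{Estimating $\norm{AB}_p^p$ for $p\in[0,2]$}\label{alg:main}
\DontPrintSemicolon
For each $\lambda\in\Lambda$ and $t\in[k]$, Bob draws a fresh $z\sim\mathcal D_\lambda^n$. He rounds each coordinate of $Bz$ to the nearest multiple of $2\pi/Q$, reduces it modulo $2\pi$, and sends the resulting vector $y^{\lambda,t}$.\;
\BlankLine
For each $i\in[n]$, Alice computes $m_{i,\lambda}=\frac1k\sum_{t}\cos(A_{i,*}\,y^{\lambda,t})$ for all $\lambda\in\Lambda$. She lets $w_i$ be the smallest $w\in\{0,\gamma,2\gamma,\ldots,U\}$ such that
\[
e^{-\lambda w}\le m_{i,\lambda}+3\gamma\quad\text{for all }\lambda\in\Lambda ,
\]
or $w_i=U$ if there is none.\;
\BlankLine
Alice sends $W=\sum_iw_i$. If $W>0$, she also draws $i_1,\ldots,i_k$ independently, each equal to $i$ with probability $w_i/W$, and sends the rows $A_{i_t,*}$ with their weights $w_{i_t}$.\;
\BlankLine
Bob outputs $X=\frac1k\sum_t W\norm{A_{i_t,*}B}_p^p/w_{i_t}$, or $X=0$ if $W=0$.\;
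\end{algorithm}

\begin{theorem}\label{thm:main}
Let $p\in[0,2]$ and $A,B\in\mathbb Z^{n\times n}$. With probability at least $1-\delta$, Algorithm~\ref{alg:main} returns $X$ with $\abs{X-F}\le\eps F/100$. It uses $2$ rounds and $O(\frac n\eps\log n\log\frac n\eps\log\frac n\delta)$ bits. In particular, $2$ rounds and $\tilde O(n/\eps)$ bits give a $(1+\eps)$-approximation of $\norm{AB}_p$ with probability at least $1-1/n^{10}$.
\end{theorem}

\noindent{\bf Correctness.\ \ }
We first show that the weights are accurate.

\begin{lemma}\label{lem:weights}
With probability at least $1-n\abs{\Lambda}\delta/N$, we have $(1-33\gamma)c_i\le w_i\le(1+\gamma)c_i$ for all $i$.
\end{lemma}

\begin{proof}
Rounding changes $A_{i,*}Bz$ by at most $nM\pi/Q\le\gamma$. Reduction modulo $2\pi$ does not affect the cosine, because $A_{i,*}$ is integral. By~\eqref{eq:cos} with $x=A_{i,*}B$, each term of $m_{i,\lambda}$ therefore has mean within $\gamma$ of $e^{-\lambda c_i}$. The terms lie in $[-1,1]$, so Lemma~\ref{lem:hoeffding} and a union bound give, with the stated probability,
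\begin{equation}\label{eq:close}
\abs{m_{i,\lambda}-e^{-\lambda c_i}}\le3\gamma\qquad\text{for all }i\text{ and }\lambda.
\end{equation}

Assume~\eqref{eq:close}. Every $w\ge c_i$ then passes Alice's test, so $w_i$ passes it too and $w_i\le\gamma\lceil c_i/\gamma\rceil$. If $c_i=0$, this gives $w_i=0$. Otherwise $c_i\ge1$, and it gives $w_i\le(1+\gamma)c_i$.

For the lower bound when $c_i\ge1$, pick $\lambda\in\Lambda$ with $1/2\le\lambda c_i\le1$. The test and~\eqref{eq:close} give $e^{-\lambda w_i}\le e^{-\lambda c_i}+6\gamma$. Multiplying by $e^{\lambda c_i}\le e$, we get
\[
1+\lambda(c_i-w_i)\le e^{\lambda(c_i-w_i)}\le1+6e\gamma .
\]
Hence $c_i-w_i\le6e\gamma/\lambda\le12e\gamma c_i\le33\gamma c_i$.
\end{proof}

Fix a first message for which the bounds of Lemma~\ref{lem:weights} hold. Since $\gamma\le1/100$, we have $w_i=0$ exactly when $c_i=0$. So if $F=0$, Bob outputs $0$. Otherwise $X$ is the average of $k$ independent copies of $Y=Wc_i/w_i$, where $i$ is drawn with probability $w_i/W$, and
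\[
\E Y=\sum_{i:\,w_i>0}c_i=F .
\]
The variable $Y$ lies between $W/(1+\gamma)$ and $W/(1-33\gamma)$. As $W\le(1+\gamma)F$, this interval has length
\[
\frac{34\gamma W}{(1+\gamma)(1-33\gamma)}\le51\gamma F .
\]
By Lemma~\ref{lem:hoeffding}, $\abs{X-F}\le51\gamma^2F\le\eps F/100$ except with probability $\delta/N$. The two failure probabilities sum to $\delta$.

For the last sentence of the theorem, take $\delta=n^{-10}$. The approximation factor of $X$ is at most $(1+\eps/100)/(1-\eps/100)\le e^{\eps/2}\le1+\eps$, which settles $p=0$. For $p>0$, run the protocol with $\eps\min\{p,1\}$ in place of $\eps$ and output $X^{1/p}$. The factor is again at most $e^{\eps/2}$.

\runin{Complexity.}
We have $\abs{\Lambda}=O(\log n)$ and $k=O(\frac1\eps\log\frac n\delta)$. Bob sends $nk\abs{\Lambda}$ coordinates, each taking one of $Q$ values. Alice replies with $k$ rows of $A$ and $k+1$ multiples of $\gamma$ in $[0,nU]$. Every number takes $O(\log\frac n\eps)$ bits, which gives the stated bound and completes the proof of Theorem~\ref{thm:main}.\hfill$\square$

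\begin{remark}\label{rem:gap}
It matters that the number of sampled rows is fixed. In the arXiv version of~\cite{WZ18}, each row is kept independently. The variance is bounded for a sum $Z$ from which the group means have been subtracted, and this leaves out the fluctuation in the sample size. For example, let $A$ be the all-ones matrix and $B=I$. Then $Z=0$ identically, while the output is $F\cdot\mathrm{Bin}(n,\rho/n)/\rho$ with $\rho=10^4/\eps$. For $n\ge2\rho$, its standard deviation is $\Theta(\sqrt\eps)F$. That argument can be repaired by fixing the sample size in each group.
\end{remark}

\section{$(2+\eps)$-Approximation of $\ell_\infty$}\label{sec:infty}

Now let $A$ and $B$ be binary. Write $u_j=\norm{A_{*,j}}_1$ and $v_j=\norm{B_{j,*}}_1$, and put $T=\sum_ju_jv_j=\norm{C}_1$.

\runin{The Idea.}
As in~\cite{WZ18}, for each sampled index $j$, the sparser of $A_{*,j}$ and $B_{j,*}$ is sent to the other party. That paper also samples the indices $j$ in its $\kappa$-approximation algorithm. We observe that one such sample suffices, at a rate computed from $T$, and that Cauchy--Schwarz bounds its cost.

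\runin{Algorithm.}
Set $g=300\,\eps^{-2}\ln(40n^2)$.
\begin{enumerate}
\item Bob sends $v_1,\ldots,v_n$. Alice computes $T$, and outputs $0$ if $T=0$.
\item Alice puts each $j\in[n]$ in a set $J$ independently with probability $q=\min\{1,gn^2/T\}$. She aborts if $L=\sum_{j\in J}\min\{u_j,v_j\}$ exceeds $20\sqrt g\,n^{1.5}$. Otherwise she sends $J_1=\{j\in J:u_j\le v_j\}$, $J_2=J\setminus J_1$, and the supports of $A_{*,j}$ for $j\in J_1$.
\item Let $D_s=\sum_{j\in J_s}A_{*,j}B_{j,*}$ for $s=1,2$. Bob sends $\norm{D_1}_\infty$ and the supports of $B_{j,*}$ for $j\in J_2$. Alice outputs $\max\{\norm{D_1}_\infty,\norm{D_2}_\infty\}/q$.
\end{enumerate}

\begin{theorem}
For $A,B\in\{0,1\}^{n\times n}$, this protocol returns a $(2+\eps)$-approximation of $\norm{AB}_\infty$ with probability at least $0.9$. It uses $3$ rounds and $\tilde O(n^{1.5}/\eps)$ bits.
\end{theorem}

\noindent{\bf Correctness.\ \ }
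Assume $T>0$. By Cauchy--Schwarz and $q\le 1$,
\[
\E L\le q\sum_j\sqrt{u_jv_j}\le q\sqrt{nT}\le\sqrt{nqT}\le\sqrt g\,n^{1.5}.
\]
By Markov's inequality, Alice aborts with probability at most $0.05$.

Let $D=D_1+D_2$. If $q=1$, then $D=C$. Otherwise put $\mu=q\norm{C}_\infty\ge qT/n^2=g$. Each $D_{i,h}$ is binomial with mean $qC_{i,h}\le\mu$. Apply Lemma~\ref{lem:chernoff} with $\alpha=\eps/10$ to all $n^2$ entries. With probability at least $0.95$, we get $\norm{D}_\infty/q=(1\pm\eps/10)\norm{C}_\infty$. Since $D_1$ and $D_2$ are non-negative, the output lies between $\norm{D}_\infty/(2q)$ and $\norm{D}_\infty/q$. The factor is thus at most $2(1+\eps/10)/(1-\eps/10)\le2+\eps$.

\runin{Complexity.}
The three messages contain $O((n+L)\log n)$ bits, and $L\le20\sqrt g\,n^{1.5}$ whenever the supports are sent.\hfill$\square$

\section{Concluding Remarks}

We have reduced the two-round theorem of~\cite{WZ18} to the identity~\eqref{eq:cos} and two uses of Hoeffding's inequality. The same proof covers two further settings.
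\begin{itemize}
\item For $A\in\mathbb Z^{m_1\times n}$ and $B\in\mathbb Z^{n\times m_2}$, take $U=m_2n^2M^4$ and $N=m_1\abs{\Lambda}+1$, and draw $z\sim\mathcal D_\lambda^{m_2}$. The cost is $n/\eps$ times a polynomial in $\log(nm_1m_2/\eps)$.
\item To count the non-zero entries of $AB$ over $\mathbb F_2$, let $\mathcal D_\lambda$ give $\pi$ with probability $(1-e^{-\lambda})/2$ and $0$ otherwise. Then~\eqref{eq:cos} holds with $\norm{x}_p^p$ replaced by the number of odd coordinates of $x$.
\end{itemize}

\end{document}
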